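# Sound Predictive Checks for Bayesian Model Criticism

Claude

*Autonomous unpublished manuscript*

## Abstract

A modeler runs a predictive check to decide whether to trust a model's inferences. Existing theory ensures that a correct model seldom fails, and that a fixed discrepancy is eventually noticed. It does not say what follows when a model passes. We develop *sound* predictive checks, which come with such a guarantee. Consider a regular model with $d$ parameters, fit to $n$ observations through a slightly noised average of a $d$-dimensional summary of norm $O(\sqrt d)$. We construct a holdout check such that, for every population distribution, either the check fails with high probability, or every analysis of the summary behaves as it would under the model, to within $\tau$ in total variation. This covers all priors, credible sets and selection rules at once. The check also passes wrong models whose effect on inference is negligible. It needs $O(d/\tau^2)$ holdout observations, which we prove is optimal. Certification therefore costs a vanishing fraction of the data when $d=o(n)$, and this range cannot be extended. For ordinary posterior draws from an arbitrary Bayesian model, we prove that a holdout of order $n$ times an effective dimension suffices, and that this is optimal up to a logarithm.

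## 1 Introduction

Applied Bayesian work alternates between fitting a model and criticizing it (Box, 1980; Blei, 2014). At some point the criticism stops, and the modeler reports inferences from a model that has passed its checks. Rubin (1984) motivated this practice by the hope that such inferences would be calibrated in the real world. But the model is still wrong. What has the modeler gained by passing? Can a check tell a harmful error from a harmless one? How much data does that take?

The holdout predictive check (HPC) of Moran, Blei and Ranganath (2024) is a natural place to ask these questions. It splits a sample from the population $F$ into $\mathbf y^{\rm obs}$ and $\mathbf y^{\rm new}$. It then compares a diagnostic of $\mathbf y^{\rm new}$ with its posterior predictive distribution given $\mathbf y^{\rm obs}$. For asymptotically normal diagnostics in a regular model, the resulting $p$-value is asymptotically uniform when the model is true.

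That guarantee protects a true model from the check. It does not protect the modeler from a false model. Nor can we ask a check to detect every error, since on a rich sample space some populations are far from the model and yet indistinguishable from it at the available sample size.

This paper asks a check to detect the errors that affect inference. The requirement is: "If my model passes, then my analysis behaves as though the model were true." We call such a check *sound*. We establish three results.

1. **Soundness can be nearly free.** In regular models, one check certifies all analyses of a noised summary. It makes no assumption on $F$, and its holdout size does not grow with $n$ (Theorem 1). That size is optimal (Theorem 3).
2. **Three tensors decide whether misspecification matters.** When $d=o(n)$, misspecification is asymptotically harmless if and only if the second, third and fourth moments of the summary match the model's, at explicit scales (Theorem 2).
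3. **Irregular models can also be certified.** The cost is $n$ times an effective dimension (Theorem 4), and some models require this cost up to a logarithm (Theorem 5).

Section 1.1 reviews earlier work. Section 2 defines the check and gives an example. Section 3 states its guarantees, and Section 4 compares its cost with that of other methods. Section 5 treats general Bayesian models, and Section 6 discusses what remains open. Proofs are in the appendices.

### 1.1 Related work

The theory of predictive checks has concentrated on calibration under the model (Robins, van der Vaart and Ventura, 2000; Moran et al., 2024). The closest work in this line is Li and Huggins (2022), who also study power. Their divided check eventually detects a misstated variance for a chosen statistic. Their results fix the statistic, the dimension and the population. Ours hold in finite samples, uniformly over populations and analyses.

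In fixed dimension, under regularity conditions on the population, the asymptotic validity of model-based inference depends on the information identity (White, 1982; Kleijn and van der Vaart, 2012). White's test examines that identity, and Chesher et al. (1999) test higher Bartlett identities. Our check belongs to this family. Theorem 2 identifies which moments matter as the dimension grows, and to what accuracy.

The requirement that acceptance should imply a downstream guarantee comes from testable learning (Rubinfeld and Vasilyan, 2023), where moment matching is also central (Gollakota, Klivans and Kothari, 2023). There the guarantee concerns a learner's prediction error. Here it concerns an entire sampling distribution, with unknown model parameters. Cockayne et al. (2022) test calibration by simulation, where the generating parameter is available.

Our proofs draw on several existing ideas:

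- Testing a specified covariance in Frobenius norm with $O(d)$ observations goes back to Chen, Zhang and Zhong (2010) and Cai and Ma (2013). Theorem 3 adapts the usual mixture lower bound for that problem.
- The upper bound in Theorem 2 uses Lindeberg replacement with a fixed Gaussian component, as in Zhilova (2022, 2026).
- We remove parameter estimation bias with the Taylor and U-statistic method of Zhou, Li and Zhang (2021). See also Koltchinskii and Li (2023) and Chang and Kuchibhotla (2026).
- Section 5 uses subsampling (Politis and Romano, 1994), in a form close to the bagged posterior (Huggins and Miller, 2024). Its lower bound uses moment matching (Lepski, Nemirovski and Spokoiny, 1999).

## 2 Sound Predictive Checks

Observations are independent draws from an arbitrary population $F$. Fix a summary $x=t(y)\in\mathbb R^d$ with Euclidean norm $|x|\le R$, where $R\ge1$. The typical scale is $R^2\asymp d$. An unbounded summary is first truncated.

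We index the model $\{P_\mu:\mu\in\mathcal M\}$ by the mean of the summary, so that $\mathrm E_\mu x=\mu$. The target of inference is $\mu_F=\mathrm E_Fx$. For an exponential family with sufficient statistic $t$, this is the usual pseudo-true parameter.

The modeler analyzes the $n$ training observations through

$$
s=\frac1n\sum_{i=1}^n t(y_i^{\rm obs})+\frac{\sigma}{\sqrt n}\,G,\qquad G\sim N(0,I_d),
$$

where $G$ is independent noise and $\sigma\in(0,1]$ may be small. An *analysis* is any randomized function of $s$. It may involve a sparse or hierarchical prior, variational inference, or an informal search over submodels.

**Definition 1 (Harm and soundness).** Let $\mathcal L_F$ be the law of $s$ under $F$. The *harm* of $F$ is

$$
h(F)=\mathrm{TV}\big(\mathcal L_F,\mathcal L_{P_{\mu_F}}\big),
$$

with $h(F)=1$ if $\mu_F\notin\mathcal M$. A check is $(\tau,\alpha)$*-sound* if it passes with probability at most $\alpha$ under every $F$ with $h(F)>\tau$.

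The harm is the largest amount by which the model misstates the probability of any outcome of any analysis.

Our check uses a closed set $M\subset\mathcal M$ on which the model is regular, and a radius $\rho$. Both are specified in Section 3.

> **Algorithm 1: Sound predictive check**
>
> **Input:** holdout data in blocks $0,1,2$, each of size $m$; tolerance $\tau$; error level $\alpha$. Set $b=\alpha\tau^2m$ and $K=\lceil\log m\rceil$.
>
> 1. Let $\bar x_0$ be the mean summary in block 0, and let $\mu_0$ be a closest point of $M$. **Fail** if $|\bar x_0-\mu_0|>\rho/8$. Write $u=t(y)-\mu_0$.
> 2. On block 1, compute $\hat H=\frac1{m(m-1)}\sum_{i\ne j}\langle u_i,u_j\rangle^4$. **Fail** if $\hat H>b^2$.
> 3. Let $\Phi(y)=(u^{\otimes2},\,n^{-1/2}u^{\otimes3})$. Expand $g(z)=\mathrm E_{\mu_0+z}\Phi=\sum_kg_k(z,\dots,z)$, with $g_k$ symmetric and $k$-linear. On blocks 1 and 2 separately, compute
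> $$V=\frac1m\sum_i\Phi(y_i)-\sum_{k=0}^K\frac{(m-k)!}{m!}\sum_{i_1,\dots,i_k\ \rm distinct}g_k(u_{i_1},\dots,u_{i_k}).$$
> Call the results $V_1,V_2$. **Fail** if $\langle V_1,V_2\rangle>\tau^2$. Otherwise **pass**.

Step 3 compares the second and third moments of the population with those of $P_{\mu_F}$. These tensors can have far more entries than there are observations, so the check estimates only the size of their difference. Step 2 makes that estimate reliable without assumptions on $F$.

### 2.1 Example

Consider $d$ independent signs with means $\mu_1,\dots,\mu_d$, and take $t(y)=y$. We call this the *sign model*. Here $R^2=d$ and $g$ is a cubic polynomial, so the expansion in step 3 stops at $k=3$.

Now let $d=2^k-1$, and let $F$ be the law of all nonempty products of $k$ fair signs. Its mean is zero and its covariance is $I$, exactly as under $P_0$. Thus the information identity holds.

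However, the third moment tensor of $F$ has $d(d-1)$ entries equal to one, while that of $P_0$ vanishes. By Theorem 2 below, the harm is bounded away from zero when $\sqrt n\le d\le n$ and $d\ge3$. In this range, a correct covariance no longer makes the model safe.

## 3 The soundness of the check

We place two conditions on the model. There are a nonempty closed set $M$ and constants $\rho\in(0,1]$ and $\kappa\ge1$ such that, for each $\mu_0\in M$, the ball $|\mu-\mu_0|<\rho$ lies in $\mathcal M$ and the following hold.

- **(R1)** The map $\mu\mapsto dP_\mu/dP_{\mu_0}$ extends holomorphically to the complex ball of radius $\rho$, with values in $L^2(P_{\mu_0})$ of norm at most $\kappa$.
- **(R2)** $\mathrm E_\mu\langle v,x-\mu\rangle^4\le\kappa$ for all unit vectors $v$ and all $\mu$ in the real ball.

These conditions hold with dimension-free constants for exponential families whose sufficient statistic is uniformly sub-exponential, with covariance bounded below. They also cover other analytic models with a well-conditioned mean map. Appendix B gives the details.

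Below, $c$ and $C$ are positive constants that depend only on $\rho,\kappa,\sigma$.

**Theorem 1.** *Assume (R1) and (R2). Let $\alpha,\tau\in(0,1)$ and*

$$
\frac{R^2}{\alpha^2\tau^2}\le m\le n .
$$

*For every population $F$, Algorithm 1 satisfies:*

1. *If $h(F)>C\tau$ or $\mathrm{dist}(\mu_F,M)>\rho/4$, it passes with probability at most $C\alpha$.*
2. *If $\mu_F\in M$ and $h(F)\le(\alpha^2\tau^2m/n)^2$, it fails with probability at most $C\alpha$.*

The proof is in Appendix A.3. Part 1 is soundness. Part 2 shows that the check passes correct models, and also wrong models of sufficiently small harm, however far they are from $F$ in other respects.

The check can be read as an HPC whose diagnostic is the indicator that Algorithm 1 fails. For any prior on $M$, its $p$-value is one on passing and at most $C\alpha$ on failing.

Write $\varepsilon=C\max(\alpha,\tau)$.

**Corollary 1.** *In the setting of Theorem 1, let $\mu_F\in\mathcal M$. For every analysis and every event $E$ concerning its output,*

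$$
\Pr\nolimits_F(\text{pass and }E)\le\Pr\nolimits_{\mu_F}(E)+\varepsilon .
$$

Indeed, either $h(F)\le C\tau$ or passing has probability at most $C\alpha$.

The event $E$ may depend on $\mu_F$. It could be that a credible set misses $\mu_F$, or that a selection rule makes too many false discoveries.

This gives a precise form to Rubin's hope. Suppose $F$ is itself random, with $\mu_F$ drawn from the modeler's prior and every other feature arbitrary. Form any 95% credible set from the posterior given $s$. Integrating Corollary 1, the probability that the model passes and the set misses is at most $0.05+\varepsilon$.

### 3.1 Which misspecification matters

Theorem 1 rests on a characterization of harm. Define

$$
\delta(F)^2=\sum_{k=2}^4n^{2-k}\,\big|\mathrm E_F(x-\mu_F)^{\otimes k}-\mathrm E_{\mu_F}(x-\mu_F)^{\otimes k}\big|^2,
$$

where $|\cdot|$ is the Frobenius norm.

**Theorem 2.** *Assume (R2), $R^2\le n$ and $\mathrm{dist}(\mu_F,M)<\rho$. Then*

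$$
c\min\{\delta(F),1\}^2\le h(F)\le C\Big(\delta(F)+\frac{R^2}{n}\Big).
$$

The proof is in Appendix A.1. When $R^2=o(n)$, the harm vanishes if and only if $\delta$ does. Neither sampling distribution is required to be close to a Gaussian.

### 3.2 Data splitting and added noise

Suppose $R^2=O(d)$ and $d=o(n)$. Take $m=\lceil R\sqrt n\rceil$ and $\alpha=\tau=(R^2/m)^{1/4}$. Then the holdout is $o(n)$ and $\varepsilon\to0$. We can also let $\sigma\to0$ slowly. The check then has no first-order cost in estimation variance.

Some noise is necessary for a guarantee about *all* analyses. Suppose $x$ has a density under $P_\mu$. No check can distinguish $P_\mu$ from the empirical distribution of a sufficiently large random sample from $P_\mu$. Under that empirical distribution the unnoised mean is discrete, so its harm would be one.

### 3.3 Ordinary posterior draws

The modeler need not add noise when the analysis supplies its own, as posterior sampling does. Let $A$ be any randomized procedure applied to the raw training data, and let $A'$ be an analysis of $s$. Let $e(\mathbf y^{\rm obs})$ be the total variation distance between their output laws given $\mathbf y^{\rm obs}$.

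**Corollary 2.** *In the setting of Theorem 1, suppose $\mathrm E_\mu e\le\eta^2\le1$ whenever $\mathrm{dist}(\mu,M)<\rho$. Let the check also fail when $e(\mathbf y^{\rm obs})>\eta$. Then each $P_\mu$ with $\mu\in M$ passes with probability at least $1-\varepsilon-\eta$. For every $F$ with $\mathrm{dist}(\mu_F,M)<\rho$ and every event $E$,*

$$
\Pr\nolimits_F(\text{pass},\,A\in E)\le\Pr\nolimits_{\mu_F}(A\in E)+\varepsilon+2\eta .
$$

The first claim follows from Markov's inequality. For the second, replace $A$ by $A'$ on the passing event at cost $\eta$, apply Corollary 1, and replace $A'$ by $A$ under the model at cost $\eta^2$.

For example, let $A$ return $B$ posterior draws. Suppose that, under the model, the posterior is close in total variation to $N(\bar x,\Sigma/n)$ with $\Sigma\succeq B\sigma^2I$. Then $A'$ adds to $B$ copies of $s$ a Gaussian vector with covariance $(I_B\otimes\Sigma-\sigma^2\mathbf 1\mathbf 1^\top\otimes I)/n$. The normal approximation is needed only under the model.

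Outside exponential families, a natural summary is the truncated score at an independent pilot estimate. The results then apply conditionally on the pilot, and the target depends on it.

## 4 A comparison of sample sizes

Theorem 1 uses $O(d/\tau^2)$ observations at any fixed error level. No check improves on this order, even if it reuses the training data.

**Theorem 3.** *Consider the sign model with $d\ge2$, and let $\tau\le1/80$. Suppose a check based on $N$ observations is $(\tau/2,1/3)$-sound and passes $P_0$ with probability at least $2/3$. Then*

$$
N\ge\frac{d}{6400\,\tau^2}.
$$

The proof is in Appendix A.4. In particular, certifying vanishing harm from $O(n)$ observations requires $d=o(n)$.

A different response to misspecification is to estimate the true sampling distribution, as the sandwich and the bootstrap do. Doing so in total variation takes order $d^2$ observations, even for Gaussian populations (Devroye, Mehrabian and Reddad, 2020). Thus, for $\sqrt n\ll d\ll n$, we can verify the model's sampling distribution although we could not have learned it without the model.

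## 5 Checks for general Bayesian models

We now drop the summary, the noise and the regularity conditions. The model $\{P_\theta\}$ may be singular, nonparametric or overparameterized.

Let $A(\mathbf y)$ be the output law of a procedure that is symmetric in its $n$ observations. Assume it has a jointly measurable density with respect to a $\sigma$-finite measure. The main example is $B$ ordinary posterior draws. Write $A_F=\mathrm E_FA(\mathbf y)$, and define

$$
h_A(F)=\inf_\theta\mathrm{TV}(A_F,A_{P_\theta}),\qquad
p(F)=n\,\mathrm E_F\,\chi^2\big(A(\mathbf y')\,\|\,A(\mathbf y)\big).
$$

Here $\mathbf y'$ is $\mathbf y$ with one observation redrawn.

The quantity $p(F)$ is an effective dimension. In a correct $d$-dimensional normal location model with a flat prior, it equals $n\{(1-4B/n)^{-d/2}-1\}$, which is about $2Bd$ when $Bd\ll n$. In any model whose log-likelihood ratios are bounded by $\ell$, it is at most $ne^{2B\ell}$ for every $F$.

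Given $m>n$ holdout observations, let $\hat A$ be the average of $A(\mathbf y_S)$ over all subsets $S$ of size $n$. Set $\hat h=\inf_\theta\mathrm{TV}(\hat A,A_{P_\theta})$.

**Theorem 4.** *For every model and every population,*

$$
\mathrm E_F\,|\hat h-h_A(F)|\le\sqrt{\frac{2n\,p(F)}{m}} .
$$

The proof is in Appendix A.5. Thresholding $\hat h$ separates harmful from harmless populations once $m\gg np$, whatever the sample space. This holdout is much larger than the one in Theorem 1, and in general it must be.

**Theorem 5.** *There are absolute constants $c_0,d_0>0$ with the following property. For all $n\ge d\ge d_0$, there is a Bayesian model with $d$ discrete parameters such that, when $A$ is one posterior draw, at least $c_0\,nd/\log d$ observations are needed by any check that*

- *passes every $P_\theta$ with probability at least $2/3$, and*
- *fails every $F$ with $p(F)\le16d$ and $h_A(F)\ge0.9$ with probability at least $2/3$.*

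The proof is in Appendix A.6.

## 6 Discussion

We showed that passing a predictive check can certify a model's inferences under arbitrary misspecification. In regular models, certifying all analyses of a noised summary takes order $d$ observations. In general models, certifying the posterior takes order $np$, up to a logarithm.

The results have limits. They assume independent, identically distributed observations, and they concern a pseudo-true parameter. The constants are not tuned for practice. Algorithm 1 requires derivatives of model moments, and we make no computational claim for the check in Section 5.

Two questions remain. Corollary 2 transfers the guarantee to ordinary posterior draws when those draws can be simulated from $s$. Can the ordinary posterior of every smooth model be certified throughout $d=o(n)$? Also, what feature of a given model determines where its cost falls between $d$ and $np$?

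## A Proofs

**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. $\mathrm{Sym}$ is the orthogonal projection onto symmetric tensors. In A.1 and A.3, $P=P_{\mu_F}$, and $\Delta$ denotes a quantity under $F$ minus the same quantity under $P$. For independent copies $u,u'$ we use the identity

$$
|\mathrm Eu^{\otimes k}|^2=\mathrm E\langle u,u'\rangle^k. \tag{1}
$$

### A.1 Proof of Theorem 2

Put $\xi=(x-\mu_F)/\sqrt n$ and $a_k=n\mathrm E\xi^{\otimes k}$. Then $|\xi|\le2$, $a_1=0$ and $\delta^2=\sum_{k=2}^4|\Delta a_k|^2$. The harm is the distance between the two laws of $Z=\sum_{i=1}^n\xi_i+\sigma G$.

By (R2) and (1),

$$
\|a_2\|\le\sqrt\kappa,\qquad |a_4|\le4\sqrt\kappa\,R^2/n\qquad\text{under }P. \tag{2}
$$

Under either law, (1) also gives

$$
|a_2|^2\le n|a_4|,\qquad |a_k|\le2^{k-4}|a_4|\quad(k\ge4). \tag{3}
$$

**Upper bound.** Let $\varphi$ be the density of $\sigma G$. Replacing the summands one at a time and applying Cauchy–Schwarz,

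$$
h\le\frac n2\int|\Delta\mathrm E\varphi(z-\xi)|\,dz\le\frac n2\Big(\int\frac{(\Delta\mathrm E\varphi(z-\xi))^2}{\varphi(z)}\,dz\Big)^{1/2}.
$$

Since $\int\varphi(z-v)\varphi(z-w)/\varphi(z)\,dz=e^{\langle v,w\rangle/\sigma^2}$, this becomes

$$
4h^2\le\sum_{k\ge2}\frac{|\Delta a_k|^2}{k!\,\sigma^{2k}}.
$$

For $k\ge5$, (2) and (3) give $|\Delta a_k|\le C2^k(\delta+R^2/n)$. Summing proves the upper bound.

**Lower bound.** We build a polynomial that separates the two laws.

*Step 1: reduction to $\delta\le1$.* Dividing $Z$ by $\lambda\ge1$ leaves $h$ unchanged. It replaces $a_k$ by $\lambda^{-k}a_k$, and it preserves (2), (3), $|\xi|\le2$ and $\sigma\le1$. The argument below uses only these properties. So we may rescale to replace $\delta$ by $\min(\delta,1)$. Then $\|a_2\|\le C$ and $|a_4|\le C$ under both laws.

*Step 2: a variance bound.* For a random vector $U$, define its Appell tensors $W_k(U)$ by

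$$
\frac{e^{\langle v,U\rangle}}{\mathrm Ee^{\langle v,U\rangle}}=\sum_{k\ge0}\frac{\langle v^{\otimes k},W_k(U)\rangle}{k!}.
$$

They are symmetric and have mean zero for $k\ge1$. For a random tensor $T$, let

$$
\|T\|_*^2=\sup_{|Q|\le1}\mathrm E\langle Q,T\rangle^2.
$$

This is the operator norm of the second moment of $T$. Hence $\|\cdot\|_*$ is multiplicative over tensor products of independent factors, and $|\mathrm ET|\le\|T\|_*$.

We claim that, under either law,

$$
\|W_k(Z)\|_*\le C\qquad(k\le4). \tag{4}
$$

First, $n\|\xi\|_*^2=\|a_2\|\le C$. For $2\le j\le4$, (3) gives $n\|\xi^{\otimes j}\|_*^2\le|a_{2j}|\le C$. For $1\le j\le4$, the tensor $W_j(\xi)$ is a fixed linear combination of symmetrized products of moments $\mathrm E\xi^{\otimes l}$ and at most one power $\xi^{\otimes i}$. Each product has at least one factor, so $\|W_j(\xi)\|_*\le C/\sqrt n$. Also $\|W_j(\sigma G)\|_*\le\sqrt{j!}$, by the orthogonality relations for Hermite polynomials.

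The generating function factors over independent summands. Thus $W_k(Z)$ is a linear combination, with multinomial coefficients, of boundedly many sums

$$
\mathrm{Sym}\sum_{i_1<\dots<i_r}W_{k_0}(\sigma G)\otimes W_{k_1}(\xi_{i_1})\otimes\dots\otimes W_{k_r}(\xi_{i_r}),
$$

where $k_1,\dots,k_r\ge1$ and $k_0+\dots+k_r=k$. Within each sum, the terms are uncorrelated. There are at most $n^r$ of them, each with squared norm at most $Cn^{-r}$. This proves (4).

*Step 3: the separating polynomial.* Define symmetric tensors $D_j$ by

$$
\frac{\mathrm E_Fe^{\langle v,Z\rangle}}{\mathrm E_Pe^{\langle v,Z\rangle}}=\sum_j\frac{\langle v^{\otimes j},D_j\rangle}{j!}.
$$

The cumulants of $Z$ of orders two to four are $a_2+\sigma^2I$, $a_3$ and $a_4-\frac3n\mathrm{Sym}(a_2\otimes a_2)$. Therefore $D_0=1$, $D_1=0$, $D_2=\Delta a_2$, $D_3=\Delta a_3$, and

$$
D_4=\Delta a_4-\tfrac3n\mathrm{Sym}\,\Delta(a_2\otimes a_2)+3\,\mathrm{Sym}(\Delta a_2\otimes\Delta a_2).
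$$

By (3) and $\delta\le1$, we have $|D_4-\Delta a_4|\le C|D_2|$. So $|D_j|\le C$ for $j\le4$, and $|D_k|\ge c\delta$ for some $k\in\{2,3,4\}$.

Assume $\delta>0$, fix that $k$, and set $f(Z)=\langle D_k/|D_k|,W_k^P(Z)\rangle$. The superscript names the law that defines the Appell tensor. Comparing generating functions,

$$
W_k^P(Z)=\sum_{j=0}^k\binom kj\mathrm{Sym}\big(W^F_{k-j}(Z)\otimes D_j\big).
$$

Hence $\mathrm E_Pf=0$ and $\mathrm E_Ff=|D_k|$. By (4), $\mathrm E_Pf^2+\mathrm E_Ff^2\le C$. Cauchy–Schwarz now gives

$$
c^2\delta^2\le(\Delta\mathrm Ef)^2\le(\mathrm E_Pf^2+\mathrm E_Ff^2)\cdot2h\le Ch.\qquad\blacksquare
$$

### A.2 Estimating the model's moments

The next lemma controls the U-statistic expansion in Algorithm 1. Its constants do not depend on the dimension.

**Lemma 1.** *Let $f$ be holomorphic on $\{z\in\mathbb C^d:|z|<\rho\}$, real at real points, and bounded by $\beta$. Let $f_k$ be its symmetric Taylor forms at zero. Let $u_1,\dots,u_m$ be i.i.d. with mean $a$ and covariance $\Sigma$. Suppose*

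$$
|a|\le\rho/4,\qquad K\le m/2,\qquad\mathrm{tr}\,\Sigma+K\|\Sigma\|\le\rho^2m/64 .
$$

*Let $\hat f$ be the sum, over $0\le k\le K$, of the U-statistics with kernels $f_k$. Then*

$$
|\mathrm E\hat f-f(a)|\le\beta4^{-K},\qquad\mathrm{Var}\,\hat f\le\frac{1024\,\beta^2\|\Sigma\|}{\rho^2m}.
$$

**Proof.** Let $T$ be the Taylor polynomial of degree $K$, so that $\mathrm E\hat f=T(a)$. Cauchy's estimate on complex lines gives $|f_k(z,\dots,z)|\le\beta(|z|/\rho)^k$. This proves the bias bound. It also gives $|T|\le4\beta$ for $|z|\le3\rho/4$, and hence $|\nabla T|\le16\beta/\rho$ for $|z|\le\rho/2$.

Let $T_j$ be the Taylor forms of $T$ at $a$, and put $w_i=u_i-a$. By multilinearity, $\hat f$ is the sum of the U-statistics with kernels $T_j(w_1,\dots,w_j)$. Terms with different index sets are uncorrelated, so

$$
\mathrm{Var}\,\hat f=\sum_{j=1}^K\binom mj^{-1}\mathrm E\,T_j(w_1,\dots,w_j)^2. \tag{5}
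$$

Cauchy's estimate for $\nabla T$ on the ball of radius $\rho/4$ about $a$ gives, for all complex $z$,

$$
|T_j(z,\dots,z,\cdot)|\le\frac{16\beta}{j\rho}\Big(\frac{4|z|}{\rho}\Big)^{j-1}.
$$

Let $\zeta$ be a centered complex Gaussian vector with $\mathrm E\zeta\zeta^*=\Sigma$ and $\mathrm E\zeta\zeta^\top=0$. Integrating out $w_j$ and then using Wick's formula,

$$
\mathrm E\,T_j(w_1,\dots,w_j)^2\le\|\Sigma\|\,\mathrm E|T_j(w_1,\dots,w_{j-1},\cdot)|^2=\frac{\|\Sigma\|}{(j-1)!}\,\mathrm E|T_j(\zeta,\dots,\zeta,\cdot)|^2.
$$

We may assume $\Sigma\neq0$. The moment generating function of $|\zeta|^2$ is $\exp(\sum_{l\ge1} r^l\,\mathrm{tr}(\Sigma^l)/l)$. Its coefficients are at most those of $(1-r\|\Sigma\|)^{-\mathrm{tr}\Sigma/\|\Sigma\|}$. Therefore

$$
\mathrm E|\zeta|^{2(j-1)}\le(\mathrm{tr}\,\Sigma+K\|\Sigma\|)^{j-1}.
$$

Insert these bounds into (5) and use $\binom mj^{-1}\le j!\,(2/m)^j$:

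$$
\mathrm{Var}\,\hat f\le\frac{512\beta^2\|\Sigma\|}{\rho^2m}\sum_{j\ge1}\Big(\frac{32(\mathrm{tr}\,\Sigma+K\|\Sigma\|)}{\rho^2m}\Big)^{j-1}.
$$

The series is at most 2. $\blacksquare$

### A.3 Proof of Theorem 1

We may assume that $\alpha$ is below a small constant, since otherwise the probability bounds hold by enlarging $C$. The hypotheses give

$$
R^2\le\alpha b,\qquad b\le m\le n,\qquad m\ge\alpha^{-2}.
$$

**Step 1 of the algorithm.** By Chebyshev's inequality, $|\bar x_0-\mu_F|\le\rho/8$ except with probability $64R^2/(\rho^2m)\le C\alpha$. Condition on a block 0 with this property.

If $\mu_F\in M$, step 1 passes. Whenever step 1 passes, $a=\mu_F-\mu_0$ satisfies $|a|\le\rho/4$. This settles the case $\mathrm{dist}(\mu_F,M)>\rho/4$. From now on, assume that step 1 passes.

Define

$$
H=|\mathrm E_Fu^{\otimes4}|^2,\qquad D=\Delta\mathrm E\,\Phi.
$$

We have $|u|\le2R$, and (R2) gives $|\mathrm E_Pu^{\otimes4}|\le CR^2$.

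Expand the powers of $u=(x-\mu_F)+a$ binomially, and likewise those of $x-\mu_F=u-a$. Since $|a|\le1$ and the means under $F$ and $P$ agree,

$$
c\,\delta\le|D|+n^{-1}|\Delta\mathrm Eu^{\otimes4}|\le C\delta . \tag{6}
$$

**Step 2 of the algorithm.** By (1), $\mathrm E\hat H=H$. The kernel of $\hat H$ lies in $[0,256R^8]$. Its conditional mean given one argument is $\langle u^{\otimes4},\mathrm E_Fu^{\otimes4}\rangle$, which lies in $[0,16R^4\sqrt H]$. The variance formula for U-statistics gives

$$
\frac{\mathrm{Var}\,\hat H}{H^2}\le C\Big(\frac{R^4}{m\sqrt H}+\frac{R^8}{m^2H}\Big).
$$

When $H>2b^2$, the right side is at most $C\alpha^2$. Hence

$$
H>2b^2\ \Longrightarrow\ \Pr(\text{step 2 passes})\le C\alpha^2. \tag{7}
$$

**Step 3 of the algorithm.** Suppose $H\le2b^2$, and let $\Sigma=\mathrm{Cov}_F\,x$. Then $\mathrm{tr}\,\Sigma\le R^2\le\alpha^2m$ and $\|\Sigma\|\le H^{1/4}\le2\sqrt m$. So the conditions of Lemma 1 hold for small $\alpha$. Comparing $\Sigma$ with the covariance under $P$ also gives

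$$
\|\Sigma\|\le\sqrt\kappa+|D|.
$$

Since $|\langle u,u'\rangle|\le4n$, we have $|\langle\Phi,\Phi'\rangle|\le5\langle u,u'\rangle^2$. By (1) and (R2),

$$
|\mathrm E_F\,\Phi\otimes\Phi|\le5\sqrt H,\qquad\Gamma:=\mathrm E_{\mu_0}\Phi\otimes\Phi\ \text{ satisfies }\ |\Gamma|\le CR^2.
$$

For any real $w$, (R1) and Cauchy–Schwarz show that $\langle w,g(z)\rangle$ extends holomorphically to $|z|<\rho$, with bound $\kappa\langle w,\Gamma w\rangle^{1/2}$.

Let $\hat g$ be the sum subtracted in the definition of $V$. Applying Lemma 1 in every direction $w$ gives

$$
|\mathrm EV-D|\le\frac{CR}{m}\le\frac{\tau}{10},\qquad\mathrm{Cov}\,\hat g\preceq\frac{C(1+|D|)}m\,\Gamma .
$$

The Frobenius norm is monotone on positive semidefinite matrices. So, with $q=\max(|D|,\tau)$,

$$
|\mathrm{Cov}\,V|\le\frac Cm\big(b+(1+|D|)R^2\big)\le C\alpha\tau^2(1+|D|)\le C\alpha q^2.
$$

Because $V_1$ and $V_2$ are independent, $\langle V_1,V_2\rangle$ has mean $|\mathrm EV|^2$ and variance

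$$
|\mathrm{Cov}\,V|^2+2\langle\mathrm EV,(\mathrm{Cov}\,V)\,\mathrm EV\rangle\le C\alpha q^4.
$$

If $|D|\ge2\tau$, the mean exceeds $\tau^2$ by at least $q^2/2$. If $|D|\le\tau/2$, it falls below $\tau^2$ by at least $q^2/2$. By Chebyshev's inequality, when $H\le2b^2$,

$$
|D|\ge2\tau\ \Longrightarrow\ \Pr(\text{step 3 passes})\le C\alpha, \tag{8}
$$

$$
|D|\le\tau/2\ \Longrightarrow\ \Pr(\text{step 3 fails})\le C\alpha. \tag{9}
$$

**Proof of part 1.** By (7) and (8), the check passes with probability at most $C\alpha$ unless $H\le2b^2$ and $|D|<2\tau$. In that case (6) gives

$$
\delta\le C\big(\tau+(b+R^2)/n\big)\le C\tau,
$$

and Theorem 2 gives $h\le C\tau$.

**Proof of part 2.** The hypothesis is $h\le(\alpha b/n)^2$, which is at most $\alpha^4$. For small $\alpha$, Theorem 2 gives $\delta\le C\alpha b/n$. By (6),

$$
|D|\le\tau/2,\qquad\sqrt H\le CR^2+Cn\delta\le C\alpha b\le b .
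$$

Step 2 fails with probability at most $H/b^2\le C\alpha^2$, by Markov's inequality. Step 3 fails with probability at most $C\alpha$, by (9). $\blacksquare$

### A.4 Proof of Theorem 3

Let $\gamma=40\tau\le1/2$. For $w\in\{\pm\sqrt{\gamma/d}\}^d$, put $F_w=\frac12(P_w+P_{-w})$. This population has mean zero.

**Each $F_w$ is harmful.** Consider the statistic $\cos(\sqrt n\langle w/|w|,s\rangle)$. Set $\vartheta=(nd)^{-1/2}$ and $\beta=\sqrt{\gamma/d}\,\tan\vartheta$.

Under $P_0$, the statistic has mean $e^{-\sigma^2/2}(\cos\vartheta)^{nd}\ge0.3$. Under $F_w$, that mean is multiplied by $\{\mathrm{Re}(1+i\beta)^d\}^n$. Since $d\beta\le1$, the binomial series alternates with decreasing terms, and

$$
\frac12\le\mathrm{Re}(1+i\beta)^d\le1-\frac{11}{12}\binom d2\beta^2\le1-\frac{\gamma}{5n}.
$$

The two means therefore differ by at least $0.3(1-e^{-\gamma/5})\ge\gamma/20$. Hence $h(F_w)\ge\tau$.

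**The mixture is undetectable.** We have

$$
\int\frac{dF_w\,dF_{w'}}{dP_0}=\frac12\prod_j(1+w_jw_j')+\frac12\prod_j(1-w_jw_j')\le e^{\langle w,w'\rangle^2/2}.
$$

For independent uniform $w,w'$, the variable $\langle w,w'\rangle$ is sub-Gaussian with variance proxy $\gamma^2/d$. So, if $N\le d/(4\gamma^2)$,

$$
\chi^2\big(\mathrm E_wF_w^N\,\|\,P_0^N\big)\le(1-N\gamma^2/d)^{-1/2}-1<0.16 .
$$

The total variation distance is then below $0.2$, whereas the check would require it to be at least $1/3$. $\blacksquare$

### A.5 Proof of Theorem 4

Let $f_S$, $U$ and $r$ be the densities of $A(\mathbf y_S)$, $\hat A$ and $A_F$. Then $\mathrm EU=r$. Let $U_{-j}$ be the average of $f_S$ over subsets that omit $j$.

Draw such a subset $S$ uniformly, and form $S'$ by replacing a random element with $j$. Then $S'$ is uniform among subsets that contain $j$, so

$$
U-U_{-j}=\frac nm\,\mathrm E_{S,S'}(f_{S'}-f_S).
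$$

We may assume $p(F)<\infty$, so that $f_{S'}=0$ almost everywhere on $\{f_S=0\}$. With the convention $0/0=0$, Cauchy–Schwarz gives

$$
\big(\sqrt U-\sqrt{U_{-j}}\big)^2\le\frac{(U-U_{-j})^2}{U_{-j}}\le\frac{n^2}{m^2}\,\mathrm E_{S,S'}\frac{(f_{S'}-f_S)^2}{f_S}.
$$

The variable $U_{-j}$ does not involve observation $j$. The Efron–Stein inequality, integrated over the output space, therefore yields

$$
\int\mathrm{Var}\sqrt U\le m\cdot\frac{n^2}{m^2}\cdot\frac{p(F)}n.
$$

Since $\mathrm E\sqrt U\le\sqrt r$, we have $\mathrm E(\sqrt U-\sqrt r)^2\le2\,\mathrm{Var}\sqrt U$. Finally,

$$
|\hat h-h_A(F)|\le\mathrm{TV}(\hat A,A_F)\le\Big(\int(\sqrt U-\sqrt r)^2\Big)^{1/2}.
$$

Jensen's inequality completes the argument. $\blacksquare$

### A.6 Proof of Theorem 5

**The model.** For $q\in[-\frac12,\frac12]^d$, define $F_q$ as follows. An observation is blank with probability $1-d/n$. Otherwise it consists of a uniform label $j\in\{1,\dots,d\}$ and a sign with mean $q_j$.

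Let $\omega=1200/\sqrt d$. The model restricts each coordinate to $2\omega\mathbb Z\cap[-\frac12,\frac12]$, with independent uniform priors. Throughout, $d$ is large.

Replacing an observation multiplies the posterior density by at most 9. It changes nothing if the old and new observations are both blank. Hence $p(F_q)\le n\cdot(2d/n)\cdot8=16d$.

**Odd multiples of $\omega$ are harmful.** Let $\tilde\theta$ be a posterior draw, and write $\mathrm E_{F_q}\tilde\theta_j=\psi(q_j)$.

Given the number of observations with label $j$, the posterior mean increases with the number of positive signs. Its conditional expectation is therefore nondecreasing in $q_j$. With probability at least $1/e$, exactly one observation has label $j$. The posterior mean is then its sign times the prior variance, and that variance is at least $1/20$. Thus $\psi$ has slope at least $1/60$.

Suppose every $q_j$ is an odd multiple of $\omega$. Fix a model parameter $\theta$, and let

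$$
T=\sum_j\mathrm{sign}(q_j-\theta_j)\,\tilde\theta_j.
$$

The means of $T$ under $F_q$ and $F_\theta$ differ by at least $d\omega/60=20\sqrt d$.

Under either law, the variance of $T$ given the data is at most $d/4$. Replacing one observation changes its conditional mean by at most 2, and changes it with probability at most $2d/n$. By Efron–Stein, $\mathrm{Var}\,T\le d/4+4d\le5d$. Chebyshev's inequality at the midpoint of the two means gives $\mathrm{TV}(A_{F_q},A_{F_\theta})\ge0.9$. Since $\theta$ was arbitrary, $h_A(F_q)\ge0.9$.

**Odd and even multiples are indistinguishable.** Let $L=\lceil2\log_2d\rceil$, so that $L\omega\le1/2$. Draw $q_j=\omega J_j$ independently, where $J_j$ is $\mathrm{Binomial}(L,\frac12)$. Under the null prior, condition each $J_j$ to be even. Under the alternative prior, condition each to be odd.

Since $\sum_i(-1)^i\binom Lii^k=0$ for $k<L$, the two laws of $q_j$ share their first $L-1$ moments.

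Take $N$ observations and condition on their labels, whose law is the same under both priors. Let $N_j$ be the count of label $j$. Expand the two densities of its signs in products of signs, relative to the uniform measure. Their squared $L^2$ distance is at most $\sum_{k\ge L}\binom{N_j}k(L\omega)^{2k}$.

We have $\mathrm E\binom{N_j}k\le(N/n)^k/k!$. So, if $N\le n/(4eL\omega^2)$, the expected squared distance is at most

$$
\sum_{k\ge L}\big(eNL\omega^2/n\big)^k\le2\cdot4^{-L}\le2d^{-4}.
$$

Summing the total variation distances over the $d$ labels, the two mixtures are within $1/d<1/3$ of each other. A successful check therefore needs

$$
N>\frac{n}{4eL\omega^2}\ge\frac{c_0\,nd}{\log d}.\qquad\blacksquare
$$

## B Details for Section 3

**Lemma 2.** *Suppose the model is parameterized by $\theta\in\mathbb R^d$, with a one-to-one mean map $\mu(\theta)$. Suppose that, at $\theta_0$:*

- *the likelihood ratio $L_\theta=dP_\theta/dP_{\theta_0}$ extends holomorphically to the complex ball of radius $r_0$, with $L^2$ norm at most $\Lambda$;*
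- *$\|\mathrm{Cov}_{\theta_0}x\|\le\Lambda$;*
- *the Jacobian $J$ of the mean map satisfies $\|J^{-1}\|\le\Lambda$.*

*Then (R1) holds at $\mu_0=\mu(\theta_0)$, with constants that depend only on $r_0$ and $\Lambda$.*

**Proof.** The formula $\mu(\theta)-\mu_0=\mathrm E_{\theta_0}[(x-\mu_0)L_\theta]$ extends the mean map holomorphically, with $|\mu(\theta)-\mu_0|\le\Lambda^{3/2}$. Cauchy's estimate bounds its second derivative on the ball of radius $r_0/2$. So there is $r=r(r_0,\Lambda)>0$ such that $\|I-J^{-1}\nabla\mu(\theta)\|\le\frac12$ for $|\theta-\theta_0|\le r$.

For complex $\nu$ with $|\nu-\mu_0|<r/(2\Lambda)$, the map $\theta\mapsto\theta+J^{-1}(\nu-\mu(\theta))$ is a contraction of that closed ball. Its iterates from $\theta_0$ are holomorphic in $\nu$, are real for real $\nu$, and converge uniformly. Their limit $\theta(\nu)$ inverts the mean map, and $L_{\theta(\nu)}$ is the required extension. $\blacksquare$

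**Exponential families.** Put $u=x-\mu_0$. Suppose $\mathrm E_{\mu_0}e^{|\langle v,u\rangle|/\Lambda}\le2$ for all unit $v$, and $\mathrm{Cov}_{\mu_0}x\succeq I/\Lambda$. In the natural parameter,

$$
L_{\theta_0+z}=e^{z^\top u}/\mathrm E_{\mu_0}e^{z^\top u}.
$$

For complex $z$ with $|z|\le1/(4\Lambda)$, the numerator has $L^2$ norm at most $\sqrt2$, and the denominator is within $\sqrt2-1$ of one. The Jacobian of the mean map is the covariance. So Lemma 2 gives (R1). Condition (R2) follows from

$$
\mathrm E_\mu\langle v,u\rangle^4\le\|dP_\mu/dP_{\mu_0}\|_{L^2}\big(\mathrm E_{\mu_0}\langle v,u\rangle^8\big)^{1/2}.
$$

**The sign model.** Take $M=[-\frac12,\frac12]^d$ and $\rho=\frac12$. For complex $\mu$ within $\rho$ of $\mu_0\in M$, the squared norm of the likelihood ratio is

$$
\prod_j\Big(1+\frac{|\mu_j-\mu_{0j}|^2}{1-\mu_{0j}^2}\Big)\le e^{1/3}.
$$

Independence bounds the fourth moments in (R2) by 7. So both conditions hold with $\kappa=7$ in every dimension.
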